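# Γ-convergence in the asymmetric Kramers problem—a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the small-noise limit, the flux-density functional of a diffusion in an asymmetric double well Γ-converges to that of a one-way jump process. This is the theorem labelled "Main result" in Schlottke's thesis *Large Deviations of Irreversible Processes*. We prove it by Laplace's method and explicit formulas. Compactness and the lower bound follow from test functions given by two integrations, and the recovery sequence is written down in closed form. The proof needs no entropy-dissipation estimate, no parabolic equation and no bound on the densities.

**Keywords.** Γ-convergence, Kramers problem, flux-density functionals, metastability.

## 1. Introduction

### 1.1 Diffusion over a barrier

Let $V$ be a potential on $\mathbb R$ with a local minimum $x_a$, a lower minimum $x_b$, and a barrier of height $\Delta=V(x_0)-V(x_a)$ at a point $x_0$ in between. We consider the Fokker–Planck equation on the time scale of Kramers' formula [Kra],

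$$\partial_t\rho=\tau\,\partial_x(\varepsilon\,\partial_x\rho+\rho V'),\qquad \tau=\tau_\varepsilon=\frac{2\pi\, e^{\Delta/\varepsilon}}{\sqrt{V''(x_a)|V''(x_0)|}}.$$

Among pairs with $\partial_t\rho+\partial_xj=0$, its solutions are the zeros of the flux-density functional

$$\mathcal I_\varepsilon(\rho,j)=\frac1{4\varepsilon\tau}\int_0^T\!\!\int_{\mathbb R}\frac{|j+\tau(\varepsilon\,\partial_x\rho+\rho V')|^2}{\rho}\,dx\,dt .$$

As $\varepsilon\to0$, the mass collects at the two minima and passes only from $x_a$ to $x_b$. If $z(t)$ is the mass at $x_a$, the limiting cost is

$$\mathcal J(z)=\int_0^TS(-\dot z\,|\,z)\,dt,\qquad S(q|z)=\sup_{\xi\in\mathbb R}\big[\xi q-(e^\xi-1)z\big]. \tag{1.1}$$

Thus $S(q|z)=q\log(q/z)-q+z$ for $q,z>0$, and $S(0|z)=z$ for $z\ge0$. In the remaining cases $S=+\infty$.

### 1.2 Earlier work

For symmetric wells, Peletier, Savaré and Veneroni [PSV] derived the limiting reaction equation. Arnrich, Mielke, Peletier, Savaré and Veneroni [AMPSV] then passed to the limit in the Wasserstein gradient structure. For asymmetric wells the entropies diverge, and Schlottke [Sch, Chapter 7], in work with Maurelli and Peletier, proved Γ-convergence of $\mathcal I_\varepsilon$ instead.

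The lower bound in [Sch] assumes that the densities relative to a stationary measure are uniformly bounded. It extracts a limit of these densities, identifies its boundary values, and solves a cell problem. The upper bound solves an auxiliary parabolic equation, derives uniform energy estimates, and identifies the limit of the solutions. Peletier and Schlottke [PS] later removed the boundedness assumption, using the entropy-dissipation form of $\mathcal I_\varepsilon$. We know of no other proof.

### 1.3 Main result

Section 2 defines the set $\mathrm{CE}$ of admissible pairs and the limit functional $\mathcal I_0$. Hats refer to a change of coordinates that sends the wells to $\mp\frac12$ in the limit.

**Theorem 1.1 (Main result).** *Let $V$ satisfy Assumption 2.1. Then, on $\mathrm{CE}$,*

$$\mathcal I_\varepsilon\xrightarrow{\ \Gamma\ }\mathcal I_0\qquad\text{and}\qquad\widehat{\mathcal I}_\varepsilon\xrightarrow{\ \Gamma\ }\widehat{\mathcal I}_0 .$$

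*In particular, whenever $\widehat{\mathcal I}_0(\rho,j)<\infty$, there are $(\rho_\varepsilon,j_\varepsilon)\in\mathrm{CE}$ with $(\hat\rho_\varepsilon,\hat\jmath_\varepsilon)\to(\rho,j)$ and $\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)\to\widehat{\mathcal I}_0(\rho,j)$.*

This is [Sch, Theorem 7.1.1], including the lower and upper bounds that it summarizes, without the assumption of bounded densities. For our class of potentials, Theorems 3.1–3.3 also give the statements about compactness and initial data in [PS, Theorem 1.3]. The functionals in [PS] are twice ours.

### 1.4 Overview and sources of the ideas

For the lower bound we insert one test function into the dual formula for $\mathcal I_\varepsilon$, and the dual formula (1.1) comes out. For the upper bound we prescribe the density and let the continuity equation determine the flux. The leading part of the cost is then computed exactly.

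The stationary measure, the coordinate change and the quadratic profile in (3.3) are taken from [Sch]; the coordinate change goes back to [AMPSV]. Building recovery sequences from an explicit profile is an idea we recall from the symmetric case [AMPSV, PSch]. Test functions that solve a Poisson equation were used for Kramers' problem by Evans and Tabrizian [ET] and by Seo and Tabrizian [ST]. Related test functions give lower bounds for Donsker–Varadhan functionals in [BGL, LLM], in the spirit of the perturbed test functions of [FK].

Our contribution is to apply these ideas to the time-dependent asymmetric problem, where the identity (2.2) below supplies the key estimate for both bounds. No result of these papers is used. Section 2 contains the definitions, Section 3 the proof, and the appendix two elementary lemmas.

## 2. Flux-density functionals

Limits are taken along an arbitrary sequence $\varepsilon\to0$. We often omit the index $\varepsilon$. Constants $c,C>0$ do not depend on $\varepsilon$.

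### 2.1 Stationary measure and coordinate transformation

The thesis specifies the potential by a figure. We use the following precise conditions.

**Assumption 2.1 (Potential).** We have $V\in C^2(\mathbb R)$ and $x_a<x_0<x_b$, and:

- **(V1)** The point $x_a$ is the only minimizer of $V$ on $(-\infty,x_0]$, the point $x_b$ is the only minimizer on $\mathbb R$, and $x_0$ is the only maximizer on $[x_a,x_b]$. Moreover $V''(x_a)>0>V''(x_0)$.
- **(V2)** $V$ is nonincreasing on $(-\infty,x_a]$ and nondecreasing on $[x_b,\infty)$, and $e^{-V/\varepsilon}$ is integrable for small $\varepsilon$.
- **(V3)** $V(x)-V(s)<\Delta$ whenever $x_0\le s\le x\le x_b$.

Condition (V3) is automatic for a double well, since then $V$ decreases on $[x_0,x_b]$. In general it allows additional shallow wells.

Define

$$g(x)=\frac{e^{-V(x)/\varepsilon}}{\int_{-\infty}^{x_0}e^{-V/\varepsilon}},\qquad y(x)=\int_{x_0}^x\frac{ds}{\varepsilon\tau g(s)},\qquad Lf=\tau(\varepsilon f''-V'f')=\frac1g\Big(\frac{f'}{y'}\Big)'. \tag{2.1}$$

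The map $y$ is an increasing diffeomorphism of $\mathbb R$. We write $dy=y'\,dx$ and $\partial_y=\partial_x/y'$. The normalization of $g$ cancels in the product

$$g(s)\,y'(x)=\frac{1}{\varepsilon\tau}\,e^{(V(x)-V(s))/\varepsilon}. \tag{2.2}$$

This product is therefore exponentially small when $V(x)-V(s)<\Delta$.

Fix $R>\max(|x_a|,|x_b|)$ such that $V(\pm R)>V(x_0)$. Fix also a smooth cutoff $\zeta$ that equals $1$ on $[-R,R]$, vanishes outside $[-R-1,R+1]$, and is monotone on each half-line.

**Lemma 2.2 (Asymptotics).**

1. *In the narrow topology, $\mathbf 1_{x<x_0}\,g\,dx\to\delta_{x_a}$. With $M=\int\zeta^2g$, we have $\zeta^2g\,dx/M\to\delta_{x_b}$. Moreover $M\to\infty$, $\log\int g=O(1/\varepsilon)$, and $\int_{|x|>R}g\to0$.*
2. *For some $\sigma>0$, we have $y\to-\frac12$ on $[x_a-\sigma,x_0)$ and $y\to\frac12$ on $(x_0,x_b+\sigma]$, locally uniformly. On $\{|x|\ge R\}$ we have $y'\to\infty$ uniformly.*
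3. *The number $\theta=\max\{g(s)y'(x):x_0\le s\le x\le x_b\}$ is $O(e^{-c/\varepsilon})$.*

*Proof.* Part 1 is Laplace's method. The same method evaluates the denominator of $g$, which gives, uniformly in $x$,

$$y'(x)=(1+o(1))\sqrt{\frac{|V''(x_0)|}{2\pi\varepsilon}}\;e^{(V(x)-V(x_0))/\varepsilon}.$$

Laplace's method on each side of $x_0$ now gives part 2. Part 3 follows from (2.2) and (V3). ∎

### 2.2 Definition of the functionals

Let $Q=[0,T]\times\mathbb R$. We identify a family of measures $\rho_t$ with the measure $\rho_t(dx)\,dt$ on $Q$.

**Definition 2.3 (Continuity equation).** A pair $(\rho,j)$ belongs to $\mathrm{CE}$ if $t\mapsto\rho_t$ is a narrowly continuous curve of probability measures, $j=j_t(dx)\,dt$ is a locally finite signed measure on $Q$, and

$$\int f_T\,d\rho_T-\int f_0\,d\rho_0=\iint\partial_tf\,d\rho+\iint\partial_xf\,dj \tag{2.3}$$

for all $f\in C^1(Q)$ such that $\partial_xf$ has compact support. Convergence in $\mathrm{CE}$ means that densities and fluxes each converge in $\mathcal D'((0,T)\times\mathbb R)$.

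For finite fluxes, (2.3) is the usual distributional equation, with $\rho$ replaced by its continuous representative. Lemma A.2 shows that the theorem is unchanged if (2.3) is imposed only for compactly supported $f$.

Since all time marginals are Lebesgue measure, distributional convergence of the densities is the same as narrow convergence on $Q$. It implies convergence of the fluxes, because (2.3) gives

$$\iint\varphi\,dj=-\iint\Big(\int_{-\infty}^x\partial_t\varphi(t,s)\,ds\Big)d\rho,\qquad\varphi\in C_c^\infty((0,T)\times\mathbb R). \tag{2.4}$$

**Definition 2.4 (Pre-limit functional).** For $(\rho,j)\in\mathrm{CE}$,

$$\mathcal I_\varepsilon(\rho,j)=\sup_b\Big[\iint b\,dj-\tau\iint\big(\varepsilon\,\partial_xb-V'b+\varepsilon b^2\big)\,d\rho\Big]. \tag{2.5}$$

The supremum is over compactly supported $b$ on $Q$ with $b$ and $\partial_xb$ continuous. By approximation, $b\in C_c^\infty((0,T)\times\mathbb R)$ gives the same value.

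The transformed pair is $\hat\rho=y_\#\rho$, $\hat\jmath=y_\#(y'j)$. This transformation is a bijection of $\mathrm{CE}$, and we set $\widehat{\mathcal I}_\varepsilon(\hat\rho,\hat\jmath)=\mathcal I_\varepsilon(\rho,j)$. If $\rho=ug\,dx$, substituting $b=y'\,\hat b$ turns (2.5) into

$$\widehat{\mathcal I}_\varepsilon(\hat\rho,\hat\jmath)=\sup_{\hat b}\Big[\iint\hat b\,d\hat\jmath-\iint u\,\big(\partial_y\hat b+\hat b^2\big)\,dy\,dt\Big]. \tag{2.6}$$

This is the definition in [Sch]. There, singular $\rho$ are assigned the value $+\infty$. This makes no difference, since our recovery sequences have densities.

**Definition 2.5 (Limit functional).** For $z\in W^{1,1}(0,T)$ with values in $[0,1]$, let

$$\rho^z_t=z(t)\,\delta_{x_a}+(1-z(t))\,\delta_{x_b},\qquad j^z_t=-\dot z(t)\,\mathbf 1_{(x_a,x_b)}\,dx .$$

Set $\mathcal I_0(\rho^z,j^z)=\mathcal J(z)$, and $\mathcal I_0=+\infty$ on all other pairs. Define $\hat\rho^z$, $\hat\jmath^z$ and $\widehat{\mathcal I}_0$ in the same way, with $-\frac12,\frac12$ in place of $x_a,x_b$. We also use the notation $\rho^z,\hat\rho^z$ when $z$ is merely measurable.

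The thesis prints $S(0|0)=+\infty$ and, in one place, requires a strictly positive flux. Lower semicontinuity of a Γ-limit forces the conventions used here. Its additional condition $z\in H^1$ is recovered in Remark 3.5.

We use $\mathcal I_\varepsilon$ through the following two inequalities.

**Lemma 2.6 (Two estimates).** *Let $(\rho,j)\in\mathrm{CE}$.*

1. *Let $w\in C^1(Q)$ be positive, with $\partial_x^2w$ continuous and $\partial_xw$ compactly supported. Then*
$$\mathcal I_\varepsilon(\rho,j)\ge\int\log w_T\,d\rho_T-\int\log w_0\,d\rho_0-\iint\frac{\partial_tw+Lw}{w}\,d\rho. \tag{2.7}$$
2. *Let $\rho=ug\,dx$ with $u$ Lipschitz, and let $j$ be a function that vanishes where $u$ does. Then*
$$\mathcal I_\varepsilon(\rho,j)\le\frac14\iint_{\{u>0\}}\frac{(j+\partial_yu)^2}{u}\,dy\,dt. \tag{2.8}$$

*Proof.* For part 1, take $b=\partial_x\log w$ in (2.5) and $f=\log w$ in (2.3). For part 2, integrate by parts in (2.6). The integrand becomes $\hat b\,(j+\partial_yu)-\hat b^2u$, which we maximize pointwise. ∎

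## 3. Proof of Γ-convergence

We split the result into three statements. Write $\gamma_\varepsilon=g\,dx/\int g$ for the Gibbs measure and $\mathrm{Ent}$ for relative entropy.

**Theorem 3.1 (Compactness).** *Let $\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)\le C$, and assume one of the following:*

- *(a) the family $\rho_\varepsilon$ or the family $\hat\rho_\varepsilon$ is tight on $Q$;*
- *(b) $\rho_\varepsilon\le Cg\,dx\,dt$;*
- *(c) $\liminf_{|x|\to\infty}|V'|>0$ and $\mathrm{Ent}(\rho_{\varepsilon,0}|\gamma_\varepsilon)\le C/\varepsilon$.*

*Then, along a subsequence, $\rho_\varepsilon\to\rho^z$ narrowly for a measurable $z:(0,T)\to[0,1]$.*

**Theorem 3.2 (Lower bound).** *Suppose that $\rho_\varepsilon\to\rho^z$ narrowly for a measurable $z$, and that $K=\liminf\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)$ is finite. Then $z\in W^{1,1}$, $\mathcal J(z)\le K$, and in $\mathrm{CE}$*

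$$(\rho_\varepsilon,j_\varepsilon)\to(\rho^z,j^z),\qquad(\hat\rho_\varepsilon,\hat\jmath_\varepsilon)\to(\hat\rho^z,\hat\jmath^z).$$

*If also $\rho_{\varepsilon,0}\to z^\circ\delta_{x_a}+(1-z^\circ)\delta_{x_b}$, then $z(0)=z^\circ$.*

**Theorem 3.3 (Upper bound).** *Let $\mathcal J(z)<\infty$. Then there are compactly supported pairs $(\rho_\varepsilon,j_\varepsilon)\in\mathrm{CE}$ such that $\rho_{\varepsilon,t}\to\rho^z_t$ narrowly, uniformly in $t$, and*

$$\limsup_{\varepsilon\to0}\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)\le\mathcal J(z),\qquad\mathrm{Ent}(\rho_{\varepsilon,0}|\gamma_\varepsilon)=O(1/\varepsilon).$$

*Proof of Theorem 1.1.* Suppose that a sequence converges in either coordinate and that the lower limit of its costs is finite. Pass to a subsequence attaining this lower limit. Convergence implies tightness, so Theorems 3.1 and 3.2 identify the limit and give the liminf inequality. The sequence of Theorem 3.3 converges in both coordinates by Theorem 3.2, and so is a recovery sequence in both. ∎

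### 3.1 Proof of compactness

One construction provides the test functions for this section and the next.

**Lemma 3.4 (Test functions).** *There are $C^2$ functions with compactly supported derivatives and the following properties.*

1. *For each $s_0\notin\{x_a,x_b\}$, there are a nonnegative $k\in C_c(\mathbb R)$ with $k(s_0)>0$ and functions $\psi_\varepsilon$ such that $\psi_\varepsilon\to0$ and $L\psi_\varepsilon\to-k$ uniformly on $\mathbb R$.*
2. *There are functions $\phi_\varepsilon:\mathbb R\to[0,1]$ with $L\phi_\varepsilon$ uniformly bounded, such that $(\phi_\varepsilon,L\phi_\varepsilon)\to(1,-1)$ uniformly near $x_a$ and $(\phi_\varepsilon,L\phi_\varepsilon)\to(0,0)$ uniformly near $x_b$.*

*Proof.* Given nonzero continuous functions $k,k_*:\mathbb R\to[0,1]$ with compact support, put

$$\kappa=\frac{\int kg}{\int k_*g},\qquad F(x)=\int_{-\infty}^x(k-\kappa k_*)\,g,\qquad\psi(x)=\int_x^\infty F\,dy .$$

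We have $|F|\le\int kg$, and $F$ vanishes outside the smallest interval $A$ that contains both supports. By (2.1),

$$L\psi=-k+\kappa k_* .$$

*Part 1.* Let $x_*=x_a$ if $s_0\le x_0$, and $x_*=x_b$ otherwise. By Assumption 2.1, $V(s_0)>V(x_*)$, and $V(x)-V(s_0)<\Delta$ for all $x$ between $s_0$ and $x_*$. Take $k$ and $k_*$ to be bumps at $s_0$ and $x_*$, so narrow that

$$\min_{\operatorname{supp}k}V>\max_{\operatorname{supp}k_*}V\qquad\text{and}\qquad\max_AV-\min_{\operatorname{supp}k}V<\Delta .$$

The first inequality gives $\kappa\to0$. The second, with (2.2), gives

$$\|\psi\|_\infty\le\int_A\int k(s)\,g(s)\,y'(x)\,ds\,dx\to0 .$$

*Part 2.* Take $\sigma$ as in Lemma 2.2 and smaller than the distance from $x_0$ to either well. Let $k$ and $k_*$ equal $1$ near $x_a$ and $x_b$ respectively, with supports within distance $\sigma$ of these points. Then $m=\int kg\to1$ and $\kappa\to0$. Also $0\le F\le m$, with $F=m$ on $[x_a+\sigma,x_b-\sigma]$.

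Thus $\psi$ is nonnegative and nonincreasing. By Lemma 2.2(2), it tends uniformly to $1$ on $(-\infty,x_a+\sigma]$ and to $0$ on $[x_b-\sigma,\infty)$. Take $\phi=\psi/\max\psi$. ∎

*Proof of Theorem 3.1.* We first check that $\rho_\varepsilon$ is tight. If $\hat\rho_\varepsilon$ is tight, this follows from $|y(\pm(R+1))|\to\infty$. In case (b) it follows from $\int_{|x|>R}g\to0$.

In case (c), $V$ grows at least linearly, so the entropy inequality gives

$$\int|x|\,d\rho_{\varepsilon,0}\le\mathrm{Ent}(\rho_{\varepsilon,0}|\gamma_\varepsilon)+\log\int e^{|x|}\,d\gamma_\varepsilon\le C/\varepsilon .$$

Choose $R_1$ with $V'(x)\operatorname{sign}x\ge c$ for $|x|\ge R_1$. Choose $b\in C_c^\infty(\mathbb R)$ with $0\le b\operatorname{sign}x\le1$ and $|b'|\le2$, such that $b=0$ on $[-R_1,R_1]$ and $b=\operatorname{sign}x$ for $R_1+1\le|x|\le n$. The function $w=\exp\int_0^xb$ satisfies $0\le\log w\le|x|$. Inserting it into (2.7) and letting $n\to\infty$ yields

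$$c\,\rho_\varepsilon(|x|\ge R_1+1)\le3\varepsilon T+\frac{C+C/\varepsilon}{\tau}\to0 .$$

In all cases, then, a subsequence converges narrowly to a measure $\rho$ whose time marginal is Lebesgue measure. For $\lambda>0$, insert $w=1+\lambda\psi_\varepsilon$ from Lemma 3.4(1) into (2.7). Since $\log w\to0$ and $-Lw/w\to\lambda k$ uniformly, we obtain $\lambda\iint k\,d\rho\le C$. As $\lambda$ is arbitrary, $\iint k\,d\rho=0$. Hence $\rho$ is supported on $[0,T]\times\{x_a,x_b\}$. ∎

### 3.2 Proof of the lower bound

*Proof of Theorem 3.2.* For $\xi\in C_c^\infty(0,T)$, take

$$w(t,x)=1+(e^{-\xi(t)}-1)\,\phi_\varepsilon(x)\ \ge\ \min(1,e^{-\xi(t)}).$$

By Lemma 3.4(2), the quotient $(\partial_tw+Lw)/w$ is uniformly bounded. It tends uniformly to $-\dot\xi+e^\xi-1$ near $x_a$ and to $0$ near $x_b$. The mass of $\rho_\varepsilon$ outside these neighbourhoods vanishes, so (2.7) gives

$$\int_0^T\big(\dot\xi-(e^\xi-1)\big)\,z\,dt\le K. \tag{3.1}$$

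This is the dual form of $\mathcal J(z)\le K$. By Lemma A.1, $z\in W^{1,1}$ and $\mathcal J(z)\le K$.

Since $y\to\mp\frac12$ uniformly near the wells, we also have $\hat\rho_\varepsilon\to\hat\rho^z$. By (2.4), the fluxes converge in both coordinates.

Finally, suppose that the initial data converge as stated. The same test function with $\xi\in C_c^\infty([0,T))$ adds the term $\xi(0)z^\circ$ to the left side of (3.1). Take $\xi(t)=\lambda\chi(nt)$, where $\chi$ is a smooth cutoff with $\chi(0)=1$, and let $n\to\infty$. We find $\lambda(z^\circ-z(0))\le K$ for every $\lambda\in\mathbb R$, so $z(0)=z^\circ$. ∎

**Remark 3.5 (Bounded densities).** Suppose, as in [Sch], that the densities $u$ are uniformly bounded. In (2.6) take $\hat b=\xi(t)\beta(y)$, with $\beta\in C_c^\infty(-\frac12,\frac12)$ and $\int\beta=1$. In the limit we obtain $-\int\xi\dot z\,dt\le C(1+\|\xi\|_{L^2}^2)$ for all $\xi\in C_c^\infty(0,T)$. Hence $z\in H^1$, and the lower bound also holds when this condition is included in the definition of $\widehat{\mathcal I}_0$.

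### 3.3 Proof of the upper bound

We reduce to smooth $z$, define the pair, and estimate its cost outside and between the wells.

*Proof of Theorem 3.3.*

**Step 1: Reduction to smooth $z$.** Extend $z$ by $z(t)=z(T)e^{T-t}$ for $t>T$; this costs nothing. With a mollifier $\omega_\eta$ supported in $(0,\eta)$, where $0<\eta<1$, let

$$z_\eta(t)=(1-\eta)\int z(t+s)\,\omega_\eta(s)\,ds+\tfrac\eta2e^{-t}.$$

Then $z_\eta$ is smooth on $[0,T]$, satisfies $0<z_\eta<1$ and $\dot z_\eta<0$, and tends to $z$ uniformly. Since $S$ is jointly convex and $\frac12e^{-t}$ has zero cost, $\mathcal J(z_\eta)\le\mathcal J(z)$.

By a diagonal argument, we may therefore assume that $z$ is smooth, $0<z<1$, and $q:=-\dot z>0$ on $[0,T]$. The densities $u$ constructed below are bounded by a constant depending on $z$. We choose the diagonal so slowly that $u\le1/\varepsilon$. Then $\mathrm{Ent}(\rho_{\varepsilon,0}|\gamma_\varepsilon)\le\log(\varepsilon^{-1}\int g)=O(1/\varepsilon)$.

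**Step 2: The pair.** Let $\ell=y(x_b)-y(x_a)$, so that $\ell\to1$. Define

$$h=1\ \text{ on }(-\infty,x_a],\qquad h=\frac{y(x_b)-y}{\ell}\ \text{ on }[x_a,x_b],\qquad h=0\ \text{ on }[x_b,\infty).$$

For $s\in[x_0,x_b]$, Lemma 2.2(3) gives

$$h(s)g(s)=\frac1\ell\int_s^{x_b}g(s)\,y'(x)\,dx\le C\theta. \tag{3.2}$$

Since $h\to1$ uniformly near $x_a$, it follows that $hg\,dx\to\delta_{x_a}$ narrowly. Now set

$$v=\ell\,h\,\big(p(t)\,h+q(t)(1-h)\big),\qquad u=\zeta^2\Big(v+\frac{1-z(t)}M\Big), \tag{3.3}$$

$$\rho_\varepsilon=ug,\qquad j_\varepsilon(t,x)=\int_x^\infty\partial_t\rho_\varepsilon(t,s)\,ds .$$

We choose $p$ so that $\int v\,\zeta^2g=z$, that is,

$$p=\frac{z-q\,\ell\int h(1-h)\,\zeta^2g}{\ell\int h^2\zeta^2g}.$$

The integral in the numerator tends to $0$ and the denominator tends to $1$. Hence $p\to z$ in $C^1([0,T])$, and for small $\varepsilon$,

$$ch\le v\le Ch,\qquad|\partial_tv|\le Ch. \tag{3.4}$$

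The density $\rho_\varepsilon$ has mass one at all times. Thus $j_\varepsilon$ also has compact support, and $(\rho_\varepsilon,j_\varepsilon)\in\mathrm{CE}$. The part $v\zeta^2g$ has mass $z$ and concentrates at $x_a$, while the remaining part has mass $1-z$ and concentrates at $x_b$. So $\rho_{\varepsilon,t}\to\rho_t^z$ uniformly in $t$.

It remains to estimate the right side of (2.8). All bounds below are uniform in $t$.

**Step 3: Outside the wells.** On each of the half-lines $(-\infty,x_a]$ and $[x_b,\infty)$ we have $u=\zeta^2\bar u(t)$, with $\bar u\le C$ and $|\partial_t\bar u|\le C\bar u$. There $\rho_\varepsilon$ has bounded support and decreases away from the well, by (V2). Integrating $\partial_t\rho_\varepsilon$ from the outer end therefore gives $|j_\varepsilon|\le C\rho_\varepsilon$. On these half-lines,

$$\int\frac{j_\varepsilon^2}{u}\,dy=\frac1{\varepsilon\tau}\int\frac{j_\varepsilon^2}{\rho_\varepsilon}\,dx\le\frac C{\varepsilon\tau}\to0,\qquad\int\frac{(\partial_yu)^2}{u}\,dy\le C\int\frac{(\zeta')^2}{y'}\,dx\to0 .$$

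The last limit holds by Lemma 2.2(2). These regions thus contribute nothing in the limit.

**Step 4: Between the wells—the main term.** On $(x_a,x_b)$ write $j_\varepsilon=q+r$. Here $\zeta=1$ and $\partial_yh=-1/\ell$, so

$$q+\partial_yu=2(q-p)\,h .$$

Using $u\ge v$ and changing variables to $h$, we obtain

$$\frac14\int_{x_a}^{x_b}\frac{(q+\partial_yu)^2}{u}\,dy\le(q-p)^2\int_0^1\frac{h\,dh}{ph+q(1-h)}=q\log\frac qp-q+p=S(q|p).$$

The right side tends uniformly to $S(q|z)$. By the triangle inequality in $L^2(dy\,dt/u)$, the proof is complete once we show that $\int_{x_a}^{x_b}r^2u^{-1}\,dy\to0$.

**Step 5: Between the wells—the remainder.** Put

$$G_1(x)=\int_x^{x_b}hg,\qquad G_2(x)=\int_{-\infty}^x\zeta^2g\le M .$$

By the definition of $j_\varepsilon$, we have $r=\int_x^{x_b}(\partial_tv)\,g-q\,G_2/M$. By (3.4), $|r|\le C(G_1+G_2/M)$ and $u\ge c\,(h+1/M)$. Therefore

$$\int_{x_a}^{x_b}\frac{r^2}u\,dy\le C\int_{x_a}^{x_b}\frac{G_1^2}{h+1/M}\,dy+\frac CM\int_{x_a}^{x_b}G_2^2\,dy. \tag{3.5}$$

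Consider the first integral on $[x_a,x_0]$. There $h\ge h(x_0)\to\frac12$ and $G_1\le C$. Fix $x_1\in(x_a,x_0)$. The interval $[x_a,x_1]$ has $dy$-measure tending to zero, while on $[x_1,x_0]$ we have $G_1\le G_1(x_1)\to0$. So this part vanishes.

On $[x_0,x_b]$, the bound (3.2) gives $G_1\le C\theta$. This part is at most

$$C\theta^2\,\ell\int_0^1\frac{dh}{h+1/M}=C\theta^2\,\ell\log(1+M)=O(\theta^2/\varepsilon)\to0 .$$

For the second integral in (3.5), recall that $\int_{-\infty}^{x_0}g=1$. With Lemma 2.2(3) this gives $G_2\,y'\le y'+C\theta$ on $[x_a,x_b]$. Using this bound twice, together with $G_2\le M$, we find

$$\frac1M\int_{x_a}^{x_b}G_2^2\,dy\le\frac1M\int_{x_a}^{x_b}G_2\,dy+C\theta\le\frac{\ell+C\theta}M+C\theta\to0 .$$

Hence $\limsup\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)\le\int_0^TS(q|z)\,dt=\mathcal J(z)$. ∎

## Appendix—two elementary lemmas

The first lemma is the usual variational formula for relative entropy, in the form needed above.

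**Lemma A.1 (Duality).** *Let $z:(0,T)\to[0,1]$ be measurable and satisfy (3.1) for all $\xi\in C_c^\infty(0,T)$, with $K<\infty$. Then $z\in W^{1,1}$ and $\mathcal J(z)\le K$.*

*Proof.* The distribution $\mu=-\dot z$ satisfies

$$\langle\mu,\xi\rangle\le K+\int_0^T(e^\xi-1)\,z\,dt .$$

Taking large multiples of a test function $\xi\le0$ shows that $\mu\ge0$. Since $z$ is bounded, $\mu$ is a finite measure.

Every bounded Borel function is a bounded $(\mu+dt)$-a.e. limit of test functions, so the inequality extends to such functions. Taking $\xi=\lambda\mathbf 1_N$ for a Lebesgue null set $N$ and letting $\lambda\to\infty$ gives $\mu(N)=0$. Thus $\mu=q\,dt$ with $q\in L^1$.

Now let $\xi_n$ be $\log(q/z)$ truncated to $[-n,n]$, and $\xi_n=0$ where $q=z=0$. The functions $\xi_nq-(e^{\xi_n}-1)z$ are nonnegative and increase to $S(q|z)$. Monotone convergence finishes the proof. ∎

The second lemma is needed only for the wider definition of $\mathrm{CE}$ mentioned after Definition 2.3.

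**Lemma A.2 (No flux at infinity).** *Let $(\rho,j)$ be as in Definition 2.3, but assume (2.3) only for compactly supported $f$. If the supremum (2.5) is finite, then $(\rho,j)\in\mathrm{CE}$.*

*Proof.* Let $D(f)$ be the left side of (2.3) minus the right side. It is linear in $f$, and it vanishes on constants and on compactly supported functions.

For $f\ge0$ as in Definition 2.3, put $f_n=(1-\zeta(x/n))f$, so that $D(f)=D(f_n)$. For large $n$, the function $b_n=\partial_xf_n$ satisfies $V'b_n\ge0$ by (V2). Moreover, $b_n$ and $\partial_xb_n$ tend to zero uniformly. Testing (2.5) with $\lambda b_n$ for arbitrary $\lambda>0$ shows that $\limsup_n\iint b_n\,dj\le0$.

The terms of $D(f_n)$ involving $\rho$ vanish by dominated convergence. Hence $D(f)\ge0$. Adding a constant removes the condition $f\ge0$, and replacing $f$ by $-f$ gives $D(f)=0$. ∎
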